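# The Brauer group of an arithmetic surface: an unconditional order formula and a symplectic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a regular proper model of a curve over a global field. Geisser related the order of $\operatorname{Br}X$ to that of the Tate–Shafarevich group of the Jacobian, assuming that these groups are finite and that the field has no real place. We prove a formula with neither hypothesis. We also show that the everywhere locally trivial Brauer classes carry a canonical alternating pairing, compatible with the Cassels–Tate pairing, whose kernel is the maximal divisible subgroup. This gives a number field counterpart of the symplecticity theorems of Feng and Carmeli–Feng.

## 1. Introduction

Let $K$ be a global field and $C$ a smooth projective geometrically connected curve over $K$. Let $J$ be its Jacobian and $Ш=Ш(J)$. Let $X$ be a regular proper flat model of $C$ over the ring of integers of $K$, or over the smooth proper curve with function field $K$.

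The letter $v$ runs over all places of $K$, and $C_v=C\times_KK_v$. Let $\delta$ be the index of $C$, and let $\delta_v$ and $\delta'_v$ be the index and the period of $C_v$. Put $\alpha=[J(K):\operatorname{Pic}^0C]$ and
$$B=\ker\Big(\operatorname{Br}C\to\prod_v\operatorname{Br}C_v\Big).$$
Then $B\subset \operatorname{Br}X$, with equality if $K$ has no real place.

### Previous results

Extending work of Grothendieck [Gr], Milne [Mi2] and González-Avilés [GA], and correcting a formula of Liu–Lorenzini–Raynaud [LLR], Geisser [Ge1] proved
$$|\operatorname{Br}X|\,\alpha^2\delta^2=|Ш|\prod_v\delta_v\delta'_v \tag{1.1}$$
when $\operatorname{Br}X$ is finite and $K$ has no real place.

Flach and Siebel [FS] extended (1.1) to all number fields, replacing $\operatorname{Br}X$ by a self-dual modification that takes account of the real places. Over function fields, Lichtenbaum, Ramachandran and Suzuki [LRS] gave another proof, and Geisser [Ge2] gave a version in higher relative dimension. All these order formulas assume finiteness.

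For surfaces over finite fields, Feng [Fe] and, in characteristic 2, Carmeli and Feng [CF] proved that the Artin–Tate pairing on the Brauer group is alternating. The Cassels–Tate pairing on $Ш$ need not be alternating, by Poonen and Stoll [PS].

### Statements

For a torsion abelian group $\Lambda$, write $\Lambda\{\ell\}$ for its $\ell$-primary part, $\Lambda_{\rm div}$ for its maximal divisible subgroup, and $\Lambda_{\rm nd}=\Lambda/\Lambda_{\rm div}$. If $\Lambda[r]$ is finite for all $r\geq1$, then every $\Lambda_{\rm nd}\{\ell\}$ is finite, and we form the formal product
$$\|\Lambda\|=\prod_\ell|\Lambda_{\rm nd}\{\ell\}|.$$
An identity between such products means equality of the exponents of every prime. If $\Lambda$ is finite, then $\|\Lambda\|=|\Lambda|$.

Let $(\ ,\ )_v$ denote either the evaluation pairing $\operatorname{Pic}C_v\times\operatorname{Br}C_v\to\mathbb Q/\mathbb Z$ or Tate's pairing $J(K_v)\times H^1(K_v,J)\to\mathbb Q/\mathbb Z$. Define
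$$\mathcal Z=\Big\{(z_v)\in\prod_v\operatorname{Pic}C_v:\ \deg z_v\text{ is independent of }v,\ \ \sum_v(z_v,y)_v=0\ \ \forall y\in\operatorname{Br}C\Big\},$$
$$\mathcal J=\Big\{(\eta_v)\in\prod_vJ(K_v):\ \sum_v(\eta_v,t)_v=0\ \ \forall t\in H^1(K,J)\Big\}.$$
These groups contain $\operatorname{Pic}C$ and $J(K)$ respectively.

Let $\Omega$ be the set of connected components of $\coprod_{v\text{ real}}C(K_v)$. Counting the real points of a divisor on each component modulo 2 gives a map $\operatorname{par}:\prod_v\operatorname{Pic}C_v\to\mathbb F_2^\Omega$. We use the following positive integers.

* $\hat\delta$ is the positive generator of $\deg\mathcal Z$. It divides $\delta$.
* $\hat\alpha$ is the order of the image of $\mathcal J$ in the finite group $\prod_vJ(K_v)/\operatorname{Pic}^0C_v$.
* $\hat\rho=[\mathbb F_2^\Omega:\operatorname{par}\mathcal Z]$ and $\rho=[\mathbb F_2^\Omega:\operatorname{par}\operatorname{Pic}C]$. Both equal 1 if $K$ has no real place.

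**Theorem A.** *For every $K$ and $C$,*
$$\|\operatorname{Br}X\|\ \hat\alpha^2\hat\delta^2=\hat\rho\ \|Ш\|\prod_v\delta_v\delta'_v .$$
*More precisely, $[\operatorname{Br}X:B]=\hat\rho$ and*
$$\|B\|\,\hat\alpha^2\hat\delta^2=\|Ш\|\prod_v\delta_v\delta'_v. \tag{1.2}$$
*If $Ш\{\ell\}$ is finite for a prime $\ell$, then $\hat\alpha,\hat\delta,\hat\rho$ have the same $\ell$-parts as $\alpha,\delta,\rho$.*

Thus Theorem A contains (1.1). When $Ш$ is finite, it also shows that the power of 2 left undetermined in [Ge1] is $\rho$, the product being taken over all places.

**Theorem B.** *For every $K$ and $C$ there is a canonical alternating pairing $B\times B\to\mathbb Q/\mathbb Z$ with kernel $B_{\rm div}$. Hence, for every prime $\ell$, the group $B_{\rm nd}\{\ell\}$ is the direct sum of two isomorphic finite groups. In particular this holds for $\operatorname{Br}X$ if $K$ is a totally imaginary number field.*

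The next theorem compares the groups together with their pairings. Put $\Delta=\operatorname{lcm}_v\delta_v$ and $\Delta'=\operatorname{lcm}_v\delta'_v$, and let
$$R=\{c\in\operatorname{Br}K:\delta_vc_v=0\ \forall v\},\qquad R'=\{c\in\operatorname{Br}K:\delta'_vc_v=0\ \forall v\}.$$
Let $\pi=-[\operatorname{Pic}^1_{C/K}]\in H^1(K,J)$, so that $\Delta'\pi\in Ш$. Let $o:J(K)\to\operatorname{Br}K$ be the obstruction to representing a rational divisor class by a rational divisor.

**Theorem C.** *Let $R^\perp\subset B$ be the orthogonal complement of the image of $R$. Let $(\Delta'\pi)^\perp\subset Ш$ be the orthogonal complement for the Cassels–Tate pairing, as defined in* [PS, §3.2]. *There are a canonical group $N$ and exact sequences*
$$0\to\Delta\mathbb Z/\delta\mathbb Z\to N\to R^\perp\to0,\qquad 0\to R'/o(J(K))\to N\to(\Delta'\pi)^\perp\to0,$$
*and the pairings on $B$ and $Ш$ pull back to the same pairing on $N$. In particular, if the $\delta_v$ are pairwise coprime, then $B\cong(\Delta'\pi)^\perp/\langle\Delta\pi\rangle$ as groups with pairings.*

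### What is new

To my knowledge the following are new:

* the order formula without any finiteness hypothesis, at all primes including the characteristic;
* Theorem B over number fields, even when $Ш$ is finite;
* the compatibility of pairings in Theorem C. Exact sequences of a similar kind, under extra hypotheses, appear in [Mi2] and [GA].

Over function fields, the existence of a symplectic form is known by [Fe] and [CF], and our construction is an independent one. We do not compare our pairing with the Artin–Tate pairing.

The cochain formula for the pairing is modelled on [PS, §3.2]. The central extension in §3 is a version of the one that Arbarello, De Concini and Kac [ADK] used to prove Weil reciprocity. The principle that a theta divisor or theta group forces alternation goes back to Tate; see [PS] and [MS].

## 2. Results used

**(R1) Class field theory.** The sequence $0\to\operatorname{Br}K\to\bigoplus_v\operatorname{Br}K_v\to\mathbb Q/\mathbb Z\to0$ is exact, and $H^3(k,\mathbb G_m)=0$ for $k=K$ or $K_v$. In particular,
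$$|R|=\frac{\prod_v\delta_v}{\Delta},\qquad |R'|=\frac{\prod_v\delta'_v}{\Delta'}.$$

**(R2) Local duality.** Every character of $H^1(K_v,J)$ has the form $(\eta,\cdot)_v$ with $\eta\in J(K_v)$ [Mi1, I.3.4, I.3.7, III.7.8]. We use Lichtenbaum's description of this pairing by evaluation of functions on divisors [Li]. For the compatibility of the definitions of the local pairing, see also [GA, Appendix].

**(R3) Local Brauer groups.** The kernel of $\operatorname{Br}K_v\to\operatorname{Br}C_v$ has order $\delta_v$ ([Li, Theorem 3]; in positive characteristic see [Sa, §9] and [Ge1, §3]). By Witt [Wi], evaluation at real points identifies $\bigoplus_{v\mid\infty}\operatorname{Br}C_v$ with $(\frac12\mathbb Z/\mathbb Z)^\Omega$.

**(R4) The Cassels–Tate dual exact sequence.** For an abelian variety $A/K$, put $T\mathrm{Sel}(A)=\varprojlim_r\mathrm{Sel}_r(A)$, where $\mathrm{Sel}_r(A)\subset H^1_{\rm fppf}(K,A[r])$ is the Selmer group. The map
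$$T\mathrm{Sel}(A)\to\prod_v\varprojlim_rA(K_v)/r$$
is injective, and its image is the annihilator of $H^1(K,A^\vee)$. This is [GT, Main Theorem], which assumes no finiteness. See [DH] for the flat duality it uses.

The level-$r$ component of an element of $T\mathrm{Sel}(A)$ maps into $Ш(A)_{\rm div}[r]$, because its image comes from the Tate module of $Ш(A)$.

Since $A$ is smooth, $H^1_{\rm fppf}(k,A[r])$ is the first Galois hypercohomology group of $A(k^s)\xrightarrow{r}A(k^s)$. Its elements are therefore pairs $(t,y)$, where $t$ is a 1-cocycle in $A(k^s)$, $y\in A(k^s)$ and $rt=dy$, modulo the pairs $(dw,rw)$. We choose signs so that the Kummer class of $a\in A(k)$ is $(0,a)$.

**(R5)** The group $Ш[r]$ is finite for all $r$; see [Mi3] for the $p$-part in characteristic $p$. Also $\operatorname{Br}X=\ker(\operatorname{Br}C\to\prod_{v\nmid\infty}\operatorname{Br}C_v)$ [Mi2, Lemma 2.6].

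**Lemma 2.1.** *Let $\phi:\Lambda\to\Lambda'$ have finite kernel and cokernel, where both groups are torsion with finite $r$-torsion for all $r$. Then $\phi(\Lambda_{\rm div})=\Lambda'_{\rm div}$, and*
$$\|\Lambda\|\cdot|\operatorname{coker}\phi|=\|\Lambda'\|\cdot[\ker\phi:\ker\phi\cap\Lambda_{\rm div}].$$

*Proof.* Work one prime at a time. Then $\phi(\Lambda_{\rm div})$ is divisible and of finite index in $\Lambda'$, so it equals $\Lambda'_{\rm div}$. Hence $\Lambda_{\rm nd}\to\Lambda'_{\rm nd}$ has kernel $\ker\phi/(\ker\phi\cap\Lambda_{\rm div})$ and cokernel $\operatorname{coker}\phi$. ∎

## 3. A Heisenberg group

Let $k$ be $K$ or $K_v$. Put $G=\operatorname{Gal}(k^s/k)$, $\bar C=C\times_Kk^s$, and
$$T=(k^s)^\times,\qquad F=k^s(\bar C)^\times,\qquad D=\operatorname{Div}\bar C .$$

Let $I$ be the group of families $a=(a_P)$ of elements of $F$, indexed by all points of the scheme $\bar C$, such that almost all $a_P$ equal the component at the generic point. It contains $F$ as the constant families. Put $\operatorname{div}a=\sum_{P\text{ closed}}\operatorname{ord}_P(a_P)P$, and let $U\subset I$ be the kernel of $\operatorname{div}$. For $u\in U$ and $E=\sum n_PP\in D$, put
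$$u(E)=\prod_PN_{\kappa(P)/k^s}\big(u_P(P)\big)^{n_P}\in T .$$
The same formula defines $f(E)$ for $f\in F$ when $\operatorname{div}f$ and $E$ have disjoint supports.

A *lattice* is a subsheaf $L=\mathcal O(E)$ of the function field of $\bar C$. The group $I$ acts on lattices stalk by stalk, with $a\,\mathcal O(E)=\mathcal O(E-\operatorname{div}a)$. For $L\subset L'$, an element $a$ induces an isomorphism $L'/L\to aL'/aL$ of finite-dimensional $k^s$-vector spaces.

Call $L$ *large* if its degree exceeds that of the canonical class. For such $L$ we have $H^1(\bar C,L)=0$, and we put $\lambda(L)=\det H^0(\bar C,L)$. For large $L\subset L'$, the exact sequence $0\to H^0(L)\to H^0(L')\to L'/L\to0$ gives an isomorphism
$$\lambda(L)\otimes\det(L'/L)\to\lambda(L'),\qquad e\otimes\omega\mapsto e\wedge\omega .$$
These isomorphisms are associative for chains $L\subset L'\subset L''$.

A *lift* of $a\in I$ is a family of isomorphisms $\phi_L:\lambda(L)\to\lambda(aL)$, indexed by the $L$ with $L$ and $aL$ large, such that
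$$\phi_{L'}(e\wedge\omega)=\phi_L(e)\wedge a\omega\qquad(L\subset L'). \tag{3.1}$$
These $L$ form a directed set. Condition (3.1) determines each of $\phi_L,\phi_{L'}$ from the other, compatibly with chains. So one $\phi_L$ may be prescribed freely, and it determines the lift.

Lifts can be composed, using lattices of sufficiently large degree. They form a central extension
$$1\to T\to\mathcal H\to I\to1 .$$
The group $G$ acts on this extension. Stabilizers are open, because $a$ and a single $\phi_L$ are defined over a finite extension of $k$. The commutator $[a,b]=\tilde a\tilde b\tilde a^{-1}\tilde b^{-1}$ of lifts is an alternating, bimultiplicative, $G$-equivariant pairing $I\times I\to T$.

The extension has $G$-equivariant homomorphic splittings over $F$ and over $U$.

* For $f\in F$, let $\hat f$ be given by the determinant of $f:H^0(L)\to H^0(fL)$.
* For $u\in U$, let $\check u$ act on $\lambda(\mathcal O(E))$ by the scalar $u(E)$. This satisfies (3.1), because $u$ has determinant $u(E'-E)$ on $\mathcal O(E')/\mathcal O(E)$.

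In particular $[F,F]=[U,U]=1$.

Choose a uniformizer at each closed point of $C_k$. For a closed point $P$ of $\bar C$, let $\varpi_P$ be the uniformizer chosen at its image. Define an equivariant homomorphism $\varpi:D\to I$ by
$$\varpi\Big(\sum n_PP\Big)=(\varpi_P^{n_P})_P,$$
with generic component 1. Then $\operatorname{div}\varpi(E)=E$.

**Lemma 3.1.**

1. *For $a\in I$ and $u\in U$, we have $[a,u]=u(\operatorname{div}a)$.*
2. *If $E$ and $E'$ have disjoint supports, then $[\varpi(E),\varpi(E')]=(-1)^{\deg E\deg E'}$.*

*Proof.* (1) The commutator acts on $\lambda(\mathcal O(E))$ by $u(E+\operatorname{div}a)\,u(E)^{-1}$.

(2) By bimultiplicativity, take $a=\varpi(-P)$ and $b=\varpi(-P')$ with $P\ne P'$. For large $L$ we have $abL/L=aL/L\oplus bL/L$, with summands of dimensions $\deg P$ and $\deg P'$. Choose $0\ne e\in\lambda(L)$, and write $\tilde ae=e\wedge\omega$ and $\tilde be=e\wedge\omega'$. Since $a_{P'}=b_P=1$, condition (3.1) gives
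$$\tilde a\tilde be=e\wedge\omega\wedge\omega',\qquad \tilde b\tilde ae=e\wedge\omega'\wedge\omega.\qquad∎$$

For $f\in F$ put $u_f=f\,\varpi(\operatorname{div}f)^{-1}\in U$. Define equivariant pairings $F\times D\to T$ and $D\times F\to T$ by
$$f\cdot E=[\varpi(E),u_f],\qquad E\cdot f=[\varpi(E),f]. \tag{3.2}$$

**Lemma 3.2.** *For $f,g\in F$, we have $f\cdot\operatorname{div}g=\operatorname{div}f\cdot g$. If $\operatorname{div}f$ and $E$ have disjoint supports, then $f\cdot E=E\cdot f=f(E)$. In particular, $c\cdot E=E\cdot c=c^{\deg E}$ for a constant $c$.*

*Proof.* The two sides of the first identity are $[gu_g^{-1},u_f]$ and $[fu_f^{-1},g]$. Both equal $[g,u_f]$. The second assertion follows from Lemma 3.1, since $f=u_f\,\varpi(\operatorname{div}f)$ and $\deg\operatorname{div}f=0$. ∎

These constructions commute with an embedding $K^s\subset K_v^s$. One pulls families back along $C_{K_v^s}\to C_{K^s}$ and extends scalars in $\phi_L$. Since $K_v/K$ is separable, a uniformizer at a closed point of $C$ remains a uniformizer at the points of $C_v$ above it. We always choose the uniformizers on $C_v$ so as to extend those on $C$.

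## 4. The pairings

From now on, abelian groups and their cochains are written additively, except in computations inside $I$ and $\mathcal H$. Cochains are continuous and inhomogeneous, with differential $d$.

### 4.1. Four complexes

Let $D^0\subset D$ be the group of divisors of degree zero. Consider the following complexes, placed in degrees $-1$ and $0$:
$$M=[F\to D],\quad M^0=[F\to D^0],\quad \bar M=[F/T\to D],\quad\bar M^0=[F/T\to D^0].$$
An $n$-cochain of $M$ is a pair $(f,E)\in C^{n+1}(G,F)\oplus C^n(G,D)$, with differential
$$\partial(f,E)=(df,\ \operatorname{div}f-dE).$$
The same applies to the other three complexes. There are standard identifications
$$H^0(k,M)=\operatorname{Pic}C_k,\qquad H^0(k,M^0)=\operatorname{Pic}^0C_k,\qquad H^1(k,M)=\operatorname{Br}C_k,$$
$$H^n(k,\bar M)=H^n(k,\operatorname{Pic}\bar C),\qquad H^n(k,\bar M^0)=H^n(k,J).$$
For the Brauer group, note that $H^1(G,D)=0$. So $H^1(k,M)=\ker(H^2(G,F)\to H^2(G,D))$, which equals $\operatorname{Br}C_k$ because $\operatorname{Br}\bar C=0$ [Gr, Cor. 5.8].

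Every 1-cocycle $(f,E)$ of any of the four complexes comes from a 1-cocycle of $M^0$. Indeed, $\deg E$ is a continuous homomorphism $G\to\mathbb Z$, hence zero. The obstruction to lifting the cocycle $f$ from $F/T$ to $F$ lies in $H^3(G,T)=0$.

Fix a divisor $Q$ of degree one on $C_{K^s}$. Let $\theta\in H^1(k,M^0)$ be the class of $\partial(0,Q)=(0,-dQ)$. Its image in $H^1(k,J)$ is $\pi$. The long exact sequences of the degree maps give
$$\operatorname{Br}C_k=H^1(k,M^0)/\mathbb Z\theta,\qquad H^1(k,\bar M)=H^1(k,J)/\mathbb Z\pi . \tag{4.1}$$
They also show that the orders of $\theta$ and $\pi$ are the index and the period of $C_k$.

The inclusion $T\subset F$ gives exact sequences
$$0\to\operatorname{Pic}^0C_k\to J(k)\xrightarrow{o}\operatorname{Br}k\xrightarrow{\iota}H^1(k,M^0)\to H^1(k,J)\to0, \tag{4.2}$$
$$\operatorname{Br}k\to\operatorname{Br}C_k\to H^1(k,\bar M)\to0. \tag{4.3}$$
Here $\iota c$ is the class of $(c,0)$. If a 0-cochain $\xi$ of $M^0$ lifts a 0-cocycle representing $\eta\in J(k)$, then $\partial\xi=(c,0)$ with $[c]=o(\eta)$.

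### 4.2. Products

For an $m$-cochain $x=(f,E)$ and an $n$-cochain $y=(g,E')$, use (3.2) to define
$$x*y=f\cup E'+(-1)^mE\cup g\ \in C^{m+n+1}(G,T).$$
By Lemma 3.2, this makes sense for each of the pairs of complexes
$$(M,M),\quad(M^0,\bar M),\quad(\bar M,M^0),\quad(\bar M^0,\bar M^0). \tag{4.4}$$
Expanding, and using $f\cup\operatorname{div}g=\operatorname{div}f\cup g$, gives
$$d(x*y)=\partial x*y+(-1)^mx*\partial y. \tag{4.5}$$

For $k=K_v$, the product induces pairings $H^0\times H^1\to\operatorname{Br}K_v\subset\mathbb Q/\mathbb Z$, which we denote by $(\ ,\ )_v$. On representatives with disjoint supports these are Lichtenbaum's formulas [Li]. So for $M$ and $\bar M^0$ they are the evaluation pairing and Tate's pairing, up to universal signs that do not affect $\mathcal Z$ or $\mathcal J$.

Let $B$, $N$, $\Phi$, $Ш$ be the groups of everywhere locally trivial classes in $H^1(K,-)$ of $M$, $M^0$, $\bar M$, $\bar M^0$ respectively. They form a commutative square with sides $N\to B\to\Phi$ and $N\to Ш\to\Phi$.

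Take one of the pairs (4.4), and let $x,y$ be 1-cocycles over $K$ representing everywhere locally trivial classes. By (R1), choose $\epsilon\in C^2(G,T)$ with $d\epsilon=x*y$. For each $v$, choose a 0-cochain $\xi_v$ of the first complex over $K_v$ with $\partial\xi_v=x$. By (4.5), $\gamma_v=\xi_v*y-\epsilon$ is a 2-cocycle. Put
$$\langle x,y\rangle=\sum_v\operatorname{inv}_v(\gamma_v). \tag{4.6}$$

**Lemma 4.1.** *The sum (4.6) is finite. It defines a bilinear pairing on cohomology classes, independent of all choices, including the uniformizers. Moreover, every class in $H^1(K,-)$ of any of the four complexes is trivial at almost all places.*

*Proof.* The choices have the following effects.

* Changing $\xi_v$ by a cocycle $\zeta$ changes $\gamma_v$ by $\zeta*y$. This is a coboundary, because $y$ is locally trivial.
* Changing $\epsilon$ changes all the $\gamma_v$ by a single global Brauer class.
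* If $x$ is replaced by $x+\partial\zeta$, use $\xi_v+\zeta$ and $\epsilon+\zeta*y$. Then $\gamma_v$ is unchanged.
* If $y$ is replaced by $y+\partial\zeta$, use $\epsilon-x*\zeta$. Then $\gamma_v$ changes by $d(\xi_v*\zeta)$.

None of these changes affects the finiteness or the value of the sum.

We may thus assume that $x=(f,E)$ and $y=(g,E')$ are cocycles of $M^0$. After adding some $\partial(h,0)$ to $x$, the values of $E$ and $E'$ are supported on disjoint finite $G$-stable sets $S$ and $S'$. Adding a coboundary to $\xi_v$, we can also move its divisor component off $S'$. By Lemma 3.2, all terms are then values of functions on divisors. This proves independence of the uniformizers.

For finiteness, note that $x,y,\epsilon$ are inflated from a finite Galois extension of $K$ over which all their values are defined. Almost every $v$ satisfies the following conditions:

* $v$ is finite and unramified in this extension;
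* $C$ has a smooth projective model at $v$, in which the closures of $S$ and $S'$ are disjoint;
* the values of $\epsilon$ are units, and the values of $f$ and $g$ are units at the generic point of the special fibre.

Fix such a $v$. We work over $K_v^{\rm nr}$, with valuation ring $O$, and with cochains of $\Gamma=\operatorname{Gal}(K_v^{\rm nr}/K_v)$.

We have $H^1(\Gamma,J(K_v^{\rm nr}))=0$ [Mi1, I.3.8] and $C(K_v^{\rm nr})\neq\emptyset$. Hence $E=\operatorname{div}h-dZ$ for a divisor $Z$ of degree zero and a 1-cochain of functions $h$. A semilocal ring has trivial Picard group, so we may move $Z$ until its closure misses the closure of $S'$.

Scale each $h_\sigma$ to be a unit at the generic point of the special fibre. Then $f-dh$ is a 2-cocycle in $O^\times$. Since $H^2(\Gamma,O^\times)=0$, we may arrange that $f=dh$. Now $\xi_v=(h,Z)$ satisfies $\partial\xi_v=x$, and $\gamma_v=h\cup E'+Z\cup g-\epsilon$ takes values in $O^\times$. Its class is therefore zero.

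This construction of $\xi_v$ did not assume that $x$ is locally trivial, so it also proves the last assertion. Bilinearity is clear. ∎

On $Ш\times Ш$, formula (4.6) is the Albanese–Picard definition of the Cassels–Tate pairing [PS, §3.2]. All our pairings are given by the same formula. So, writing subscripts for images,
$$\langle n_B,b\rangle=\langle n,b_\Phi\rangle,\qquad\langle n_{Ш},s\rangle=\langle n,s_\Phi\rangle\qquad(n\in N,\ b\in B,\ s\in Ш). \tag{4.7}$$

**Lemma 4.2.**

1. *For $\eta\in J(K_v)$, we have $(\eta,\pi)_v=-\operatorname{inv}_vo(\eta)$. The group $o(J(K_v))$ has order $\delta'_v$.*
2. *Every character of $H^1(K_v,\bar M)$ has the form $(z,\cdot)_v$ with $z\in\operatorname{Pic}^0C_v$.*
3. *Every character of $H^1(K,\bar M)$ that vanishes on $\Phi$ has the form $\sum_v(z_v,\cdot)_v$ with $z_v\in\operatorname{Pic}^0C_v$.*

*Proof.* Let $\xi$ be a 0-cochain of $M^0$ lifting $\eta$. By (4.5), $\xi*\partial(0,Q)$ is cohomologous to $-\partial\xi*(0,Q)$, which represents $-o(\eta)$. Since $\pi$ has order $\delta'_v$ over $K_v$, (R2) gives the rest of (1).

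Part (2) follows from (1), (R2), (4.1) and (4.2). For (3), extend the character from $H^1(K,\bar M)/\Phi$ to $\bigoplus_vH^1(K_v,\bar M)$ and apply (2). ∎

## 5. The pairing on $B$ is alternating

**Proposition 5.1.** *For every $b\in B$, we have $\langle b,b\rangle=0$.*

*Proof.* Let $x=(f,E)$ represent $b$. We construct one global $\epsilon$ for which every local term of (4.6) vanishes. By (3.2), if $\tilde a$ lifts $\varpi(Z)$ and $g\in F$, then in $\mathcal H$
$$\tilde a\,\hat g=(Z\cdot g)\,\hat g\,\tilde a,\qquad\check u_g^{-1}\,\tilde a=(g\cdot Z)\,\tilde a\,\check u_g^{-1}. \tag{5.1}$$

*The global cochain.* Put $a_\sigma=\varpi(E_\sigma)$ and $u_{\sigma,\tau}=u_{f_{\sigma,\tau}}$. Since $dE=\operatorname{div}f$, we have $a_\sigma\,{}^\sigma a_\tau=f_{\sigma,\tau}\,a_{\sigma\tau}\,u_{\sigma,\tau}^{-1}$ in $I$. Choose lifts $\tilde a_\sigma$ depending continuously on $\sigma$. Define $\epsilon_{\sigma,\tau}$ in the central subgroup $T$ by
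$$\tilde a_\sigma\,{}^\sigma\tilde a_\tau=\epsilon_{\sigma,\tau}\,\hat f_{\sigma,\tau}\,\tilde a_{\sigma\tau}\,\check u_{\sigma,\tau}^{-1}. \tag{5.2}$$
Changing the lifts changes $\epsilon$ by a coboundary.

Using (5.1) and (5.2), we compute a triple product in two ways:
$$(\tilde a_\sigma\,{}^\sigma\tilde a_\tau)\,{}^{\sigma\tau}\tilde a_\nu=\epsilon_{\sigma,\tau}\,\epsilon_{\sigma\tau,\nu}\,(f_{\sigma,\tau}\cdot{}^{\sigma\tau}E_\nu)\ \hat f_{\sigma,\tau}\hat f_{\sigma\tau,\nu}\ \tilde a_{\sigma\tau\nu}\ \check u_{\sigma\tau,\nu}^{-1}\check u_{\sigma,\tau}^{-1},$$
$$\tilde a_\sigma\,{}^\sigma(\tilde a_\tau\,{}^\tau\tilde a_\nu)={}^\sigma\epsilon_{\tau,\nu}\,\epsilon_{\sigma,\tau\nu}\,(E_\sigma\cdot{}^\sigma f_{\tau,\nu})\ {}^\sigma\hat f_{\tau,\nu}\hat f_{\sigma,\tau\nu}\ \tilde a_{\sigma\tau\nu}\ \check u_{\sigma,\tau\nu}^{-1}\,{}^\sigma\check u_{\tau,\nu}^{-1}.$$
The cochains $f$ and $u$ are cocycles, and both splittings are homomorphisms. So the products of the $\hat f$'s in the two lines agree, as do the products of the $\check u$'s. Comparing the scalar factors gives
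$$d\epsilon=f\cup E-E\cup f=x*x .$$

*The local terms.* Over $K_v$, write $x=\partial\xi$ with $\xi=(h,Z)$. Thus $f=dh$ and $E=\operatorname{div}h-dZ$. Choose a lift $\tilde z$ of $\varpi(Z)$, and put
$$z_\sigma=\tilde z\,({}^\sigma\tilde z)^{-1},\qquad w_\sigma=u_{h_\sigma}.$$
Then $z_\sigma$ lifts $\varpi(-(dZ)_\sigma)$, and $z_\sigma\,{}^\sigma z_\tau=z_{\sigma\tau}$. The element
$$\tilde a'_\sigma=\hat h_\sigma\,z_\sigma\,\check w_\sigma^{-1}$$
is another lift of $a_\sigma$. The cochain $\epsilon'$ attached to these lifts by (5.2) therefore differs from the restriction of $\epsilon$ by a coboundary.

In the product $\tilde a'_\sigma\,{}^\sigma\tilde a'_\tau$, first move $\check w_\sigma^{-1}$ past ${}^\sigma\tilde a'_\tau$, and then move $z_\sigma$ past ${}^\sigma\hat h_\tau$. By (5.1), the result is
$$(h_\sigma\cdot{}^\sigma E_\tau)\,\big((dZ)_\sigma\cdot{}^\sigma h_\tau\big)^{-1}\ \hat h_\sigma\,{}^\sigma\hat h_\tau\ z_{\sigma\tau}\ {}^\sigma\check w_\tau^{-1}\,\check w_\sigma^{-1}.$$
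Since $f=dh$ and $u=dw$, this says that $\epsilon'=h\cup E-dZ\cup h$. On the other hand, $\xi*x=h\cup E+Z\cup dh$. Therefore
$$\xi*x-\epsilon'=Z\cup dh+dZ\cup h=d(Z\cup h).$$
So every term of (4.6) is zero. ∎

## 6. Proof of Theorem C

We first compute the pairings on some special classes.

**Lemma 6.1.**

1. *Let $b\in B$ be represented by $x$, with $x=\partial(h_v,Z_v)$ over $K_v$. For $c\in R$,*
$$\langle b,c\rangle=\sum_v\deg Z_v\cdot\operatorname{inv}_vc .$$
2. *Let $z_v\in\operatorname{Pic}C_v$ have degree $m$ for all $v$, so that $m\theta\in N$. If $y\in\operatorname{Br}C$ has image $\bar y\in\Phi$, then*
$$\langle m\theta,\bar y\rangle=-\sum_v(z_v,y)_v .$$
3. *Let $c\in\operatorname{Br}K$ and $\eta_v\in J(K_v)$ satisfy $o(\eta_v)=c_v$ for all $v$, so that $\iota c\in N$. If $t\in H^1(K,J)$ has image $\bar t\in\Phi$, then*
$$\langle\iota c,\bar t\rangle=\sum_v(\eta_v,t)_v .$$
4. *Let $y\in H^1(K,M^0)$ lift $s\in Ш$. Write $y_v=\iota c_v$, with almost all $c_v$ zero. Then*
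$$\langle\Delta'\pi,s\rangle=-\Delta'\sum_v\operatorname{inv}_vc_v .$$

*Proof.* We use the same letters for classes and their representatives.

(1) The divisor component of $x$ has degree zero, so $x*(c,0)=0$. Take $\epsilon=0$. Then $\gamma_v=Z_v\cup c=(\deg Z_v)\,c$.

(2) Represent $z_v$ by a rational divisor. Take $x=\partial(0,mQ)$, $\epsilon=(0,mQ)*y$ and $\xi_v=(0,mQ-z_v)$. Then $\gamma_v=-(0,z_v)*y$.

(3) Take $x=(c,0)$ and $\epsilon=0$. For $\xi_v$ take a lift of $\eta_v$, adjusted by a cochain of constants so that $\partial\xi_v=(c,0)$.

(4) Choose a 0-cocycle $\zeta_v$ of $\bar M$ over $K_v$ of degree $\Delta'$. Take $x=\partial(0,\Delta'Q)$, $\epsilon=(0,\Delta'Q)*y$ and $\xi_v=(0,\Delta'Q)-\zeta_v$. Then $\gamma_v=-\zeta_v*y$, which represents $-\Delta'c_v$. ∎

**Proposition 6.2.** *The following sequences are exact:*
$$0\to\Delta\mathbb Z/\delta\mathbb Z\xrightarrow{\ m\mapsto m\theta\ }N\to B\xrightarrow{\ b\mapsto\langle b,\cdot\rangle\ }\operatorname{Hom}(R,\mathbb Q/\mathbb Z), \tag{6.1}$$
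$$0\to R'/o(J(K))\xrightarrow{\ \iota\ }N\to Ш\xrightarrow{\ \langle\Delta'\pi,\cdot\rangle\ }\mathbb Q/\mathbb Z, \tag{6.2}$$
$$B\to\Phi\xrightarrow{\ \langle\Delta\theta,\cdot\rangle\ }\mathbb Q/\mathbb Z. \tag{6.3}$$

*Proof.* The kernels of $N\to B$ and $N\to Ш$ are as stated, by (4.1), (4.2) and Lemma 4.2(1).

*Exactness of (6.1) at $B$.* Use the notation of Lemma 6.1(1). If $b$ comes from $N$, we can take $\deg Z_v=0$ for all $v$, so $b$ is orthogonal to $R$.

Conversely, suppose that $b$ is orthogonal to $R$. The group $R$ is the kernel of the surjective sum map $\bigoplus_v\frac1{\delta_v}\mathbb Z/\mathbb Z\to\frac1\Delta\mathbb Z/\mathbb Z$. So the character $(c_v)\mapsto\sum_v\deg Z_v\cdot c_v$ is $m$ times the sum map, for some integer $m$. This means that $\deg Z_v\equiv m\pmod{\delta_v}$ for all $v$.

Choose $K_v$-rational divisors $z_v$ of degree $\deg Z_v-m$. The cocycle $x-\partial(0,mQ)$ of $M^0$ maps to $b$. Over $K_v$ it is the coboundary of the cochain $(h_v,Z_v-mQ-z_v)$ of $M^0$. So its class lies in $N$.

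*Exactness of (6.2) at $Ш$.* Use the notation of Lemma 6.1(4). The class $s$ comes from $N$ if and only if some $c\in\operatorname{Br}K$ satisfies $c-c_v\in o(J(K_v))$ for all $v$. By (R1) and Lemma 4.2(1), this holds if and only if $\Delta'\sum_v\operatorname{inv}_vc_v=0$.

*Exactness of (6.3).* Lift $\bar y\in\Phi$ to $y\in\operatorname{Br}C$. By (4.3), $y_v$ is the image of some $c_v\in\operatorname{Br}K_v$, and we can take almost all $c_v$ zero. By (R1) and (R3), $\bar y$ comes from $B$ if and only if $\Delta\sum_v\operatorname{inv}_vc_v=0$. By Lemma 6.1(2), this quantity equals $-\langle\Delta\theta,\bar y\rangle$. ∎

Theorem C follows from (6.1), (6.2) and (4.7). For its last assertion, note that $R=R'=0$ when the $\delta_v$ are pairwise coprime. ∎

The maps $N\to B$ and $N\to Ш$ have finite kernels and cokernels. By (R5), the groups $N$ and $B$ are thus torsion with finite $r$-torsion for all $r$. By Lemma 2.1,
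$$N_{\rm div}\to B_{\rm div}\quad\text{and}\quad N_{\rm div}\to Ш_{\rm div}\quad\text{are surjective.} \tag{6.4}$$

## 7. The kernels of the pairings

Divisible elements pair trivially with torsion elements. So in each statement about a kernel below, only one inclusion needs proof.

The first statement is the Cassels–Tate theorem. For the $p$-part in characteristic $p$, that theorem is usually proved for a pairing defined by flat cohomology. As Shukla [Sh, §1] points out, a comparison of that pairing with the definitions in [PS] seems to be missing from the literature. We therefore give a direct proof.

**Proposition 7.1.** *The left kernel of (4.6) on $Ш\times Ш$ is $Ш_{\rm div}$.*

*Proof.* Let $s$ lie in the left kernel. Choose a finite Galois extension $K'/K$ that kills $s$, with group $\Gamma$ of order $n$. Put
$$A=J\otimes\mathbb Z[\Gamma]=\operatorname{Res}_{K'/K}J_{K'}.$$
Let $i:J\to A$ be the diagonal, $\operatorname{tr}:A\to J$ the sum, and $q:A\to A'=A/iJ$ the quotient map. The map $q$ is smooth, so it is surjective on $K^s$-points.

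The complex $\bar M^0\otimes\mathbb Z[\Gamma]$ resolves $A(K^s)$. Give it the product $*$ obtained by summing the pairings (3.2) over the components. Then $ix*y=x*\operatorname{tr}y$. By Shapiro's lemma, this product induces the local Tate pairings of the self-dual abelian variety $A$.

Represent $s$ by a cocycle $x$ of $\bar M^0$. Write $ix=\partial\zeta$ over $K$ and $x=\partial\xi_v$ over $K_v$. The cochain $\zeta$ determines a point of $A(K^s)$. Its image $a'$ under $q$ lies in $A'(K)$, and the connecting map sends $a'$ to $-s$. The cocycle $\zeta-i\xi_v$ determines a point $a_v\in A(K_v)$ with $qa_v=a'$.

Let $y\in H^1(K,A)$ satisfy $\operatorname{tr}y\in Ш$. Taking $\epsilon=\zeta*y$ in (4.6) gives
$$\sum_v(a_v,y)_v=-\langle s,\operatorname{tr}y\rangle=0 .$$
So the character $\sum_v(a_v,\cdot)_v$ of $H^1(K,A)$ factors through the image of $\operatorname{tr}:H^1(K,A)\to\bigoplus_vH^1(K_v,J)$. By (R2), it equals $\sum_v(i\eta_v,\cdot)_v$ for some $\eta_v\in J(K_v)$.

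Replace $a_v$ by $a_v-i\eta_v$. We still have $qa_v=a'$, and now $(a_v)$ annihilates $H^1(K,A)$. By (R4), the family $(a_v)$ comes from some $a\in T\mathrm{Sel}(A)$. By the injectivity in (R4) for $A'$, the element $qa$ is the Kummer image of $a'$.

Represent the level-$n$ component of $a$ by a pair $(t,y)$. Since $q$ is surjective on $K^s$-points, we may arrange that $qt=0$ and $qy=a'$. Then $t=it'$ for a cocycle $t'$ in $J$, and $nt=dy$ gives $n[t']=-s$. As $[t]\in Ш(A)_{\rm div}$, we conclude that
$$-s=n[t']=\operatorname{tr}[t]\in Ш_{\rm div}.\qquad∎$$

Let $(\eta_v)\in\mathcal J$. This family is orthogonal to $\pi$, so Lemma 4.2(1) and (R1) show that $(o(\eta_v))_v$ comes from a unique element of $R'$. Let $R'_0\subset R'$ be the group of elements obtained in this way. By (4.2),
$$|R'_0|=\hat\alpha,\qquad o(J(K))\subset R'_0,\qquad |o(J(K))|=\alpha .$$

**Proposition 7.2.** *For $c\in R'$, the following are equivalent:*

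* *(a) $\iota c\in N_{\rm div}$;*
* *(b) $\langle\iota c,\Phi\rangle=0$;*
* *(c) $c\in R'_0$.*

*Proof.* The implication (a)⇒(b) is clear.

(b)⇒(c). Choose $\eta_v\in J(K_v)$ with $o(\eta_v)=c_v$. By Lemma 4.2(1), the character $\sum_v(\eta_v,\cdot)_v$ of $H^1(K,J)$ kills $\pi$. It is thus a character of $H^1(K,\bar M)$, and it vanishes on $\Phi$ by Lemma 6.1(3). By Lemma 4.2(3), we can subtract elements of $\operatorname{Pic}^0C_v$ from the $\eta_v$ to obtain a family in $\mathcal J$. This does not change $o(\eta_v)$.

(c)⇒(a). We use an auxiliary construction over $k=K$ or $K_v$. Let $x=(f,E)$ be a 1-cocycle of $M^0$, and let $y\in J(k^s)$ be such that the divisor class of $E$ is $dy$. Lift $y$ to $Y\in D^0$, write $E-dY=\operatorname{div}h$, and put
$$\beta(x,y)=[f-dh]\in\operatorname{Br}k .$$
This class is independent of $Y$ and $h$. It is additive in $(x,y)$ and compatible with localization. From the definitions,
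$$\iota\beta(x,y)=[x],\qquad\beta(0,\eta)=o(\eta)\quad(\eta\in J(k)).$$

Now let $c$ come from $(\eta_v)\in\mathcal J$, and let $r$ be any positive multiple of $\Delta'$. By (R4), there is a Selmer pair $(t,y)$ of level $r$ with $[t]\in Ш_{\rm div}$ such that, over each $K_v$,
$$(t,y)=(dw_v,\ rw_v+\eta_v)\qquad\text{for some }w_v\in J(K_v^s).$$
By (6.4) and (4.2), the cocycle $t$ lifts to a cocycle $x$ of $M^0$ with $[x]\in N$.

We have $\iota\beta(x,w_v)=[x]_v=0$. So $\beta(x,w_v)$ is killed by $\delta'_v$, and hence by $r$. Therefore
$$\beta(rx,y)_v=r\beta(x,w_v)+o(\eta_v)=c_v$$
for all $v$. By (R1), $\beta(rx,y)=c$, and so $\iota c=r[x]$. Hence $\iota c\in\bigcap_rrN=N_{\rm div}$. ∎

**Corollary 7.3.** *The left kernel of $N\times\Phi\to\mathbb Q/\mathbb Z$ is $N_{\rm div}$. Moreover, $m\theta\in N_{\rm div}$ if and only if $\hat\delta\mid m$.*

*Proof.* Let $n$ lie in the left kernel. By (4.7) and Proposition 7.1, its image in $Ш$ lies in $Ш_{\rm div}$. By (6.4) and (6.2), after subtracting an element of $N_{\rm div}$ we have $n=\iota c$ with $c\in R'$. Proposition 7.2 now gives $n\in N_{\rm div}$.

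If some $(z_v)\in\mathcal Z$ has degree $m$, then $m\theta$ lies in the left kernel by Lemma 6.1(2).

Conversely, let $m\theta\in N_{\rm div}$. Then $\Delta\mid m$, so we can choose $z_v\in\operatorname{Pic}C_v$ of degree $m$ for all $v$. The character $\sum_v(z_v,\cdot)_v$ of $\operatorname{Br}C$ kills $\operatorname{Br}K$, so it descends to $H^1(K,\bar M)$. It vanishes on $\Phi$ by Lemma 6.1(2). By Lemma 4.2(3), subtracting classes of degree zero from the $z_v$ gives a family in $\mathcal Z$. ∎

**Proof of Theorem B.** The pairing is alternating by Proposition 5.1. Let $b$ lie in its kernel. Then $b$ is orthogonal to $R$, so by (6.1) it is the image of some $n\in N$.

By (4.7), the character $\langle n,\cdot\rangle$ of $\Phi$ vanishes on the image of $B$. By (6.3), that image is the kernel of the character $\langle\Delta\theta,\cdot\rangle$, which has finite order. Hence $\langle n,\cdot\rangle=j\langle\Delta\theta,\cdot\rangle$ for some integer $j$. Corollary 7.3 gives $n-j\Delta\theta\in N_{\rm div}$. Since $\theta$ maps to zero in $\operatorname{Br}C$, we get $b\in B_{\rm div}$.

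Finally, a finite abelian group with a nondegenerate alternating pairing is the direct sum of two isomorphic groups. ∎

## 8. Proof of Theorem A

### 8.1. The formula for $B$

Let $\hat\delta'$ be the least positive integer with $\hat\delta'\pi\in Ш_{\rm div}$. Let $R_0\subset R$ be the preimage of $B_{\rm div}$.

Apply Lemma 2.1 to $N\to Ш$. By (6.2) and Proposition 7.1, the cokernel has order $\hat\delta'/\Delta'$. By Proposition 7.2, the kernel modulo its intersection with $N_{\rm div}$ is $R'/R'_0$, which has order $\prod_v\delta'_v/(\Delta'\hat\alpha)$. Thus
$$\|N\|\,\hat\delta'\hat\alpha=\|Ш\|\prod_v\delta'_v . \tag{8.1}$$

Now apply Lemma 2.1 to $N\to B$. By (6.1) and Theorem B, the cokernel is dual to $R/R_0$, which has order $\prod_v\delta_v/(\Delta|R_0|)$. By Corollary 7.3, the kernel modulo its intersection with $N_{\rm div}$ has order $\hat\delta/\Delta$. Thus
$$\|N\|\prod_v\delta_v=\|B\|\,\hat\delta\,|R_0| . \tag{8.2}$$

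To compute $|R_0|$, consider
$$W=\{(c,m)\in\operatorname{Br}K\times\mathbb Z:\ \iota c+m\theta\in N_{\rm div}\}.$$
By (6.4) and (4.1), the first projection of $W$ has image $R_0$. By Corollary 7.3, its kernel is $0\times\hat\delta\mathbb Z$. By (6.4) and (4.2), the second projection has image $\hat\delta'\mathbb Z$. By Proposition 7.2, its kernel is $R'_0\times0$. We obtain an exact sequence
$$0\to R'_0\to R_0\to\hat\delta'\mathbb Z/\hat\delta\mathbb Z\to0 .$$
So $|R_0|=\hat\alpha\hat\delta/\hat\delta'$. Substituting this in (8.2) and using (8.1) gives (1.2).

Suppose that $Ш\{\ell\}$ is finite. Then $N_{\rm div}\{\ell\}=0$. The group $N_{\rm div}$ contains the element $\hat\delta\theta$, of order $\delta/\hat\delta$. It also contains the subgroup $\iota R'_0$, of order $\hat\alpha/\alpha$. Both orders are therefore prime to $\ell$.

### 8.2. The real places

If $K$ has no real place, the proof is complete. So let $K$ be a number field.

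By (R3) and (R5), $\operatorname{Br}X/B$ is a subgroup $V$ of $(\frac12\mathbb Z/\mathbb Z)^\Omega$. The latter group is dual to $\mathbb F_2^\Omega$. Under this duality, $\sum_{v\mid\infty}(z_v,\cdot)_v$ corresponds to $\operatorname{par}(z)$. To prove $|V|=\hat\rho$, it suffices to show that
$$V^\perp=\operatorname{par}\mathcal Z .$$
The inclusion $\supset$ follows from the definition of $\mathcal Z$.

For the other inclusion, choose classes $z_v$ at the archimedean places whose parity is a given element of $V^\perp$. The character $\sum_{v\mid\infty}(z_v,\cdot)_v$ of $\operatorname{Br}C$ kills $\operatorname{Br}X$. By (R5), there are characters $\chi_v$ of $\operatorname{Br}C_v$, for $v$ finite, such that
$$\sum_{v\mid\infty}(z_v,\cdot)_v+\sum_{v\nmid\infty}\chi_v=0\quad\text{on }\operatorname{Br}C. \tag{8.3}$$

On $\operatorname{Br}K_v$ we have $\chi_v=\mu_v\operatorname{inv}_v$ with $\mu_v\in\hat{\mathbb Z}$. Evaluate (8.3) on classes in $\operatorname{Br}K$ supported at two places. This shows that all the $\mu_v$ equal a single $\mu$, and that $\mu\equiv\deg z_v\pmod2$ for real $v$.

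Write $\mu=m+2\delta\mu'$ with $m\in\mathbb Z$ and $\mu'\in\hat{\mathbb Z}$. Choose $z_0\in\operatorname{Pic}C$ of degree $\delta$, and replace each $\chi_v$ by $\chi_v-2\mu'(z_0,\cdot)_v$. This preserves (8.3), by reciprocity and because 2 kills the archimedean terms. We may thus assume that $\mu=m$.

Let $v$ be finite. By (R3), $\delta_v\mid m$, so $C_v$ has a divisor of degree $m$. The character defined by this divisor agrees with $\chi_v$ on $\operatorname{Br}K_v$. By (4.3) and Lemma 4.2(2), it follows that $\chi_v=(z_v,\cdot)_v$ for some $z_v\in\operatorname{Pic}C_v$ of degree $m$.

At each archimedean place, add a multiple of a point with residue field $\mathbb C$ to make $\deg z_v=m$. This changes neither the parity nor the character. Now $(z_v)$ lies in $\mathcal Z$ and has the required parity.

Hence $[\operatorname{Br}X:B]=\hat\rho$. By Lemma 2.1, $\|\operatorname{Br}X\|=\hat\rho\,\|B\|$.

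It remains to show that $\hat\rho=\rho$ when $Ш\{2\}$ is finite; both are powers of 2. Let $z\in\mathcal Z$. We must show that $\operatorname{par}(z)\in\operatorname{par}\operatorname{Pic}C$. By §8.1, $\delta/\hat\delta$ is odd. After multiplying $z$ by this integer and subtracting a multiple of $z_0$, we may assume that $\deg z=0$. Then $z\in\mathcal J$.

Write $2\Delta'=er$ with $e$ odd and $r$ a power of 2. Since $Ш_{\rm div}[r]=0$, (R4) gives $y\in J(K)$ with $y-z_v\in rJ(K_v)$ for all $v$. By Lemma 4.2(1),
$$ey-ez_v\in2\Delta'J(K_v)\subset2\operatorname{Pic}^0C_v .$$
So $o(ey)$ is everywhere locally trivial, and hence $ey\in\operatorname{Pic}^0C$. The same inclusion gives $\operatorname{par}(ey)=\operatorname{par}(z)$. This completes the proof of Theorem A. ∎

## 9. Examples

**Conics.** Let $C$ be a conic with no local points at exactly $n>0$ places. Then $Ш=0$. The group $B$ consists of the even-weight vectors in $\mathbb F_2^n$ modulo $(1,\dots,1)$, and (1.2) reads $2^{n-2}\cdot2^2=2^n$. By Lemma 6.1(1), the pairing is induced by the dot product. So the symplectic form on $B$ cannot in general be obtained from $Ш$ alone.

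**Real places.** Let $C$ be an elliptic curve over $\mathbb Q$ with two real components, with $C(\mathbb Q)$ finite of odd order, and with $Ш$ finite. Then $\rho=2$, so $|\operatorname{Br}X|=2|Ш|$ is twice a square. Thus $B$ cannot be replaced by $\operatorname{Br}X$ in Theorem B when there are real places.

**The modified invariants.** Suppose that a genus one curve $C$ represents a nonzero element of $Ш(J)_{\rm div}$. Then $\alpha=\hat\alpha=1$ and $\delta>1$. By (6.2) we have $N=Ш$, so $\hat\delta=1$ by Corollary 7.3. Hence, if (1.2) held for all curves with $\alpha,\delta$ in place of $\hat\alpha,\hat\delta$, then $Ш\{\ell\}$ would be finite for every elliptic curve and every prime $\ell$.
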